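\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Conc}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\HFKh}{\widehat{HFK}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\image}{Im}

\begin{document}

\title{Odd cables of torsion knots and two-handle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

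\begin{abstract}
Kang and Park constructed a $\Z/2\Z$-valued homomorphism on the torsion subgroup of the knot concordance group, and showed that every iterated $(\text{odd},1)$-cable of a knot outside its kernel has infinite order. We give a short proof that uses no bordered Floer homology and computes the knot Floer complex of no satellite knot. The main tool is a map from the knot Floer homology of a knot to that of its cable, which commutes with conjugation and factors through the Heegaard Floer homology of a closed $3$-manifold. The same map recovers their linear independence theorem.
\end{abstract}
\maketitle

\section{Introduction}
Write $K_{p,q}$ for the cable of a knot $K$ that winds $p$ times longitudinally and $q$ times meridionally, where $|p|>1$, and write $K_{p_1,q_1;\ldots;p_m,q_m}$ for an iterated cable. Let $\Conc$ be the smooth knot concordance group and $\Conc_T$ its torsion subgroup. Cabling with $q=\pm1$ preserves sliceness, and a question of Miyazaki~\cite[Question 3]{Miy} asks whether it can make a nonslice knot slice. Kang and Park~\cite[Conjecture 1]{KP} expect more, namely that a cable of a nonslice knot always has infinite order in $\Conc$.

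When the signature function of $K$ is nontrivial, this follows from Litherland's formula~\cite{Lit}. Torsion knots are harder, because every $\Z$-valued homomorphism vanishes on them. For the figure-eight knot, the odd cables were settled by Hom, Kang, Park, and Stoffregen~\cite{HKPS}, and the even cables in~\cite{DKMPS,KPT}. Kang and Park extended the odd case to all torsion knots outside a subgroup of index two.

\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{thm:main}
There is a nontrivial homomorphism $\A\colon\Conc_T\to\Z/2\Z$ with the following property. If $K$ is torsion and $\A(K)=1$, then $K_{2n_1+1,1;\ldots;2n_m+1,1}$ has infinite order in $\Conc$ for all positive integers $n_1,\ldots,n_m$, and so does $K_{2n+1,1}$ for every integer $n$ with $|2n+1|>1$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{KP}}]\label{thm:indep}
If $K$ is torsion and $\A(K)=1$, then infinitely many of the cables $K_{2n+1,1}$ with $n>0$ are linearly independent in $\Conc$.
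\end{thm}

The proofs in~\cite{KP} compare the cables of $K$ with those of the figure-eight knot. They use the bordered invariants of knot complements and of the cabling pattern~\cite{LOT}, the involutive bordered theory of~\cite{Kang}, and the computation for cables of the figure-eight knot in~\cite{HKPS}. We prove both theorems, for the same homomorphism $\A$, without any of these. Theorem~\ref{thm:main} will follow from formal properties of the conjugation $\iota$ and of $2$-handle maps, the large surgery theorem, the surgery exact triangle, and one triangle on a torus.

Put $\omega=1+\iota$, and let $X(K)\subset\HFKh(K)$ be the set of classes in Alexander grading zero that come from nontorsion classes of $HFK^-(K)$. We say that $K$ has \emph{type $O$} if $X(K)$ meets $\ker\omega$, and \emph{type $E$} if $X(K)$ meets $\image\omega$. Linear algebra shows that a knot of both types has infinite order, and that a torsion knot has exactly one type. This type is the invariant $\A$. Theorem~\ref{thm:main} therefore reduces to the following statement, which has no torsion hypothesis and so can be iterated.

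\begin{thm}\label{thm:step}
If $K$ has type $E$ and $p\geq3$ is odd, then $K_{p,-1}$ has both types.
\end{thm}

The idea is that $(-1)$-surgery on a parallel copy of $K$ turns $K$ into an unknot and $K_{p,-1}$ into a local torus knot. Doing the surgery, tying in the torus knot, and undoing the surgery gives a map
\[
G\colon\HFKh(K)\longrightarrow\HFh(S^3_{-1}(K))\longrightarrow\HFKh(K_{p,-1})
\]
that commutes with $\omega$. For a closed manifold $\iota$ is a true involution, so $\omega^2G=0$. Hence $G$ sends $\image\omega$ into $\image\omega\cap\ker\omega$. It only remains to check that $G$ respects the sets $X$, and the $0$-surgery on $K$ reduces this to the case of the unknot.

Several ingredients are not new. The two types restate the conditions $C_O\leq C$ and $C_E\leq C$ of~\cite{KP}, and Section~\ref{sec:hom} is a condensed form of~\cite[Section 2]{KP}. The comparison with torsion orders in Section~\ref{sec:indep} also follows~\cite{KP}. The identity $\iota^2=1+\Phi\Psi$ was first used to study cables in~\cite{HKPS}. Hendricks and Mallick~\cite{HMa} also pass through closed manifolds: they apply the involutive surgery formula to the reducible surgery on a cable, and obstruct sliceness of iterated $(\text{odd},1)$-cables. Guth and Kang~\cite{GK} study $\iota$ for general satellites by bordered methods. Our contribution is the map $G$ and the resulting proof of Theorem~\ref{thm:step}.

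\subsection*{Organization and proof outline}
In Section~\ref{sec:hom} we define the two types and construct $\A$. In Section~\ref{sec:handles} we prove three lemmas on $2$-handle maps. In Section~\ref{sec:cables} we construct $G$ and prove Theorems~\ref{thm:step} and~\ref{thm:main}. Section~\ref{sec:indep} proves Theorem~\ref{thm:indep}, and is not needed for Theorem~\ref{thm:main}.

\subsection*{Questions}
We use the cabling pattern only through Lemma~\ref{lem:torus} and the fact that it takes the unknot to the unknot.
\begin{qn}
Which other patterns take knots of type $E$ to knots of both types?
\end{qn}

\subsection*{Notation and conventions}
We write $O$ for an unknot in any $3$-manifold, $E$ for the figure-eight knot, $-K$ for the reversed mirror of $K$, and $kK$ for the connected sum of $k$ copies of $K$. Surgery on a framed knot $c\subset Y$ gives $Y(c)$. Floer homology has coefficients in $\F$, and we omit the ambient manifold when it is $S^3$.

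\section{The homomorphism $\A$}\label{sec:hom}
We begin with the facts that we need from involutive knot Floer homology. Let $K\subset Y$ be a nullhomologous knot with basepoints $w$ and $z$. Its knot Floer complex $CFK(Y,K)$ is a free complex over $\F[U,V]$, where $U$ and $V$ record $w$ and $z$ and change the Alexander grading by $-1$ and $+1$. Setting $V=0$ gives $CFK^-(Y,K)$. Setting further $U=0$ or $U=1$ gives $\widehat{CFK}(Y,K)$ or $\widehat{CF}(Y)$, respectively. The image of a class in $\HFKh$ is called its \emph{reduction}. For $Y=S^3$ the module $HFK^-(K)$ has rank one, and a class in a single Alexander grading is nontorsion exactly when its value at $U=1$ is nonzero.

Let $\Phi$ and $\Psi$ be the formal derivatives of the differential with respect to $U$ and $V$. They change the Alexander grading by $+1$ and $-1$. When $Y$ is a homology sphere, the conjugation $\iota$ of Hendricks and Manolescu~\cite{HM} is a homotopy self-equivalence of $CFK(Y,K)$ that exchanges $U$ with $V$ and negates the Alexander grading. It has the following properties.
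\begin{enumerate}
\item[(I1)] On $\HFKh$ we have $\iota^2=1+\Phi\Psi$, $\Phi\iota=\iota\Psi$, $\Phi\Psi=\Psi\Phi$, and $\Phi^2=\Psi^2=0$; see \cite[Section 6]{HM} and \cite[Section 2]{Zsum}. In particular $\omega=1+\iota$ satisfies $\omega^2=\Phi\Psi$.
\item[(I2)] The complex of a connected sum is equivalent to the tensor product of the complexes of the summands, with conjugation $(1+\Phi\otimes\Psi)(\iota\otimes\iota)$ \cite[Theorem 1.1]{Zsum}. The maps $\Phi$ and $\Psi$ act on it by the Leibniz rule.
\item[(I3)] For knots in $S^3$, call a grading-preserving $\F[U,V]$-linear chain map \emph{local} if it commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}HFK^-$. There are local maps in both directions between the complexes of concordant knots, and between $CFK(-K)$ and the dual of $CFK(K)$ with the dual conjugation \cite[Theorem 1.5 and Section 2.1]{Zsum}.
\end{enumerate}

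\begin{defn}
For $K\subset S^3$, let $H(K)$ be the part of $\HFKh(K)$ in Alexander grading zero. Let $X(K)\subset H(K)$ be the set of reductions of nontorsion classes of $HFK^-(K)$ of Alexander grading zero. The knot $K$ has \emph{type $O$} if $\omega x=0$ for some $x\in X(K)$, and \emph{type $E$} if $\omega a\in X(K)$ for some $a\in\HFKh(K)$.
\end{defn}

Since $\iota$ negates the Alexander grading, we may always replace $a$ by its component in $H(K)$. By (I3), having a given type is a concordance invariant. The unknot has $X=\{1\}$ and $\omega=0$, so it has type $O$ and not type $E$. For the figure-eight knot, there are generators with $\iota a=a+x$ and $x\in X(E)$ \cite[Section 8]{HM}, so it has type $E$.

If a chain $y\in CFK^-$ has $\partial y=Uy'$, then $\Phi$ takes the reduction of $y$ to that of $y'$. Thus $\Phi$ kills reductions of cycles, and its image consists of reductions of torsion classes. It follows that
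\begin{equation}\label{eq:Phi}
\Phi x=0\quad\text{and}\quad x+\omega^2a\in X(K)\qquad\text{for all }x\in X(K),\ a\in H(K).
\end{equation}

\begin{lem}\label{lem:E}
If $a\in H(K)$ and $x=\omega a\in X(K)$, then $\iota x\in X(K)$ and $\Phi x=\Psi x=0$.
\end{lem}
\begin{proof}
By \eqref{eq:Phi}, $\iota x=x+\omega^2a$ lies in $X(K)$. Hence $\Phi x=0$ and $\iota\Psi x=\Phi\iota x=0$.
\end{proof}

\begin{lem}\label{lem:sum}
If $K$ has type $O$, then $K\#K'$ has every type that $K'$ has. If $K$ and $K'$ have type $E$, then $K\#K'$ has type $O$.
\end{lem}
\begin{proof}
Note that $x\otimes x'\in X(K\#K')$ whenever $x\in X(K)$ and $x'\in X(K')$. If $x\in X(K)$ and $\omega x=0$, then (I2) and \eqref{eq:Phi} give $\omega(x\otimes y)=x\otimes\omega y$ for all $y$. This proves the first claim.

Now let $x=\omega a\in X(K)$ and $x'=\omega a'\in X(K')$, and put $d=\omega x=\Phi\Psi a$ and $d'=\omega x'=\Phi\Psi a'$. By (I2) and Lemma~\ref{lem:E},
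\[
\omega(a\otimes a')=a\otimes x'+x\otimes a'+x\otimes x'+\Phi a\otimes\Psi a'.
\]
Applying $\omega^2=\Phi\Psi$ gives
\[
\omega^3(a\otimes a')=d\otimes x'+x\otimes d'+d\otimes d'=\omega(x\otimes x').
\]
So $\omega$ kills $x\otimes x'+\omega^2(a\otimes a')$, which lies in $X(K\#K')$ by \eqref{eq:Phi}.
\end{proof}

\begin{cor}\label{cor:infinite}
A knot $K$ of both types has infinite order in $\Conc$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:sum} and induction, $kK$ has type $E$ for all $k\geq1$. A slice knot does not.
\end{proof}

\begin{lem}\label{lem:dual}
Let $K$ be torsion. If $K$ does not have type $E$, then $-K$ has type $O$.
\end{lem}
\begin{proof}
Up to homotopy equivalence, $CFK^-(K)$ has a homogeneous basis $\{x_0,y_i,z_i\}$ with
\begin{equation}\label{eq:basis}
\partial y_i=U^{n_i}z_i,\qquad\partial x_0=\partial z_i=0,\qquad n_i\geq1.
\end{equation}
The Alexander grading of $x_0$ is $-\tau(K)$, which is zero because $\tau$ is a homomorphism to $\Z$~\cite{OStau}. Keeping only the basis elements of Alexander grading zero, we have $X(K)=x_0+\langle z_i\rangle$. The corresponding set for the dual complex is $x_0^*+\langle y_i^*\rangle$, which is the set of functionals on $H(K)$ that equal $1$ on $X(K)$. If the affine subspace $X(K)$ misses $\omega H(K)$, then one of these functionals vanishes on $\omega H(K)$, and so is fixed by the dual conjugation. Now apply (I3).
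\end{proof}

\begin{prop}\label{prop:A}
Every torsion knot has exactly one type. Setting $\A(K)=0$ for type $O$ and $\A(K)=1$ for type $E$ defines a nontrivial homomorphism $\A\colon\Conc_T\to\Z/2\Z$.
\end{prop}
\begin{proof}
A torsion knot cannot have both types, by Corollary~\ref{cor:infinite}. If $K$ had neither, then Lemma~\ref{lem:dual}, applied to $K$ and to $-K$, would show that $-K$ has both. Additivity is Lemma~\ref{lem:sum}. Finally, $E$ is torsion and $\A(E)=1$.
\end{proof}

\begin{rem}
This is the homomorphism of~\cite{KP}. There, $\A(K)$ is $0$ or $1$ according to whether $CFK^-(K)$ is almost $\iota_K$-locally equivalent to $CFK^-(O)$ or to $CFK^-(E)$. By definition, the maps in such an equivalence preserve gradings and nontorsion classes, and commute with $\iota$ on $\HFKh$. So $K$ has type $O$ in the first case and type $E$ in the second.
\end{rem}

\section{Two-handle maps}\label{sec:handles}
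Let $c$ be a framed knot in $Y\smallsetminus K$ such that $K$ is nullhomologous in both $Y$ and $Y(c)$. The trace $W$ of the surgery contains the annulus $K\times[0,1]$, and capping it with Seifert surfaces gives a class $S\in H_2(W)$. Counting holomorphic triangles defines maps
\[
F_{c,\s}\colon CFK(Y,K)\to CFK(Y(c),K),\qquad\s\in\spinc(W),
\]
where we use $z$ to assign $\spinc$ structures to triangles. Once $V=0$, only finitely many of them are nonzero. We write $F_c$ for their sum, on either $HFK^-$ or $\HFKh$. We use the following properties.
\begin{enumerate}
\item[(H1)] The maps are natural under diffeomorphisms, and the maps of disjoint framed knots commute \cite[Theorems A and B]{Zfun}. The equivalence in (I2) is also a link cobordism map, defined for any ambient manifolds \cite[Section 5]{Zsum}. So, by the same theorems, it commutes with $F_c$ for $c$ in either summand.
\item[(H2)] If $Y$ and $Y(c)$ are homology spheres, then $F_c\iota=\iota F_c$ on $\HFKh$. Indeed, $\iota$ is the composite of the tautological conjugation, which permutes the $F_{c,\s}$ \cite[Theorem 1.3]{Zsum}, and a half twist supported near $K$.
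\item[(H3)] At $U=1$ and $V=0$, the map $F_{c,\s}$ is the usual cobordism map $\widehat{CF}(Y)\to\widehat{CF}(Y(c))$ of $(W,\s)$. Moreover, $F_{c,\s}$ changes the Alexander grading by $\frac12(\langle c_1(\s),S\rangle+S\cdot S)$. This is \cite[Theorem 1.4]{Zgr}, where the same map is labelled by $\s+PD[S]$.
\end{enumerate}
For an unknot $O\subset Y$ we have $HFK^-(Y,O)=\HFh(Y)\otimes\F[U]$ and $\HFKh(Y,O)=\HFh(Y)$, with $\HFh(Y)$ in Alexander grading zero.

\begin{lem}\label{lem:blowup}
If $m$ is a $(-1)$-framed meridian of $K\subset S^3$, then $F_m=1+U$ on $HFK^-(K)$.
\end{lem}
\begin{proof}
Writing $K=K\#O$ and using (H1), we may assume that $K=O$. Then $W$ is a blow-up of $S^3\times[0,1]$, and $S$ is the exceptional class. By the blow-up formula~\cite{OS4}, the $\spinc$ structures that act nontrivially on $\HFh(S^3)$ are the two with $\langle c_1(\s),S\rangle=\pm1$. By (H3) they contribute $1$ and $U$.
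\end{proof}

Let $M_j=S^3_j(K)$. Let $c_j\subset M_j$ be the core of the surgery torus, framed so that $M_j(c_j)=S^3$, and let $O\subset M_j$ be a meridian of $c_j$. In $S^3$ this meridian becomes a longitude of $K$, so $(M_j(c_j),O)\cong(S^3,K)$. Thus $F_{c_j}$ restricts to a map
\[
\rho_j\colon\HFh(M_j)\to HFK^-(K).
\]
Let $\s_0$ be the torsion $\spinc$ structure on $M_0$. For $j=0$ the class $S$ comes from a generator of $H_2(M_0)$. By (H3), $\rho_0$ sends $\HFh(M_0,\s_0)$ to Alexander grading zero, and the other summands to nonzero gradings.

The next lemma is a form of the mapping cone formula for $0$-surgery; compare~\cite{OSint,Zsurg}. We include a proof because we need it for the particular map $\rho_0$.

\begin{lem}\label{lem:lift}
If $x$ and $\iota x$ both lie in $X(K)$, then there is $y\in\HFh(M_0,\s_0)$ such that $\rho_0(y)$ is nontorsion and reduces to $x$.
\end{lem}
\begin{proof}
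Write $C=CFK(K)$. Choose a nontorsion class $\xi\in H_*(C/V)$ of Alexander grading zero that reduces to $x$. Applying $\iota^{-1}$ to such a class for $\iota x$ gives a nontorsion class $\xi'\in H_*(C/U)$ that also reduces to $x$. Let $\widehat A_0$ be the part of $C/UV$ in Alexander grading zero. By the exact sequence
\[
0\to C/UV\to C/V\oplus C/U\to\widehat{CFK}(K)\to0,
\]
some class in $H_*(\widehat A_0)$ maps to $(\xi,\xi')$.

Let $N$ be a large power of $2$. For surgery on $c_N$ we have $S\cdot S=-N$. Let $\mathfrak t_k$ be the $\spinc$ structure with $\langle c_1(\mathfrak t_k),S\rangle=(2k+1)N$, so that $F_{c_N,\mathfrak t_k}$ changes the Alexander grading by $kN$. The $\mathfrak t_k$ are the extensions of a single $\spinc$ structure $\mathfrak t$ on $M_N$. The large surgery theorem \cite[Theorem 2.3]{OSint} says that $F_{c_N,\mathfrak t_0}$ identifies $\HFh(M_N,\mathfrak t)$ with $H_*(\widehat A_0)$. It also says that the maps to $\HFh(S^3)$ induced by $\mathfrak t_0$ and $\mathfrak t_{-1}$ become the specializations $(U,V)=(1,0)$ and $(0,1)$. The maps to $\HFh(S^3)$ induced by the other $\mathfrak t_k$ have Maslov degree lower by $k(k+1)N$, so they vanish for large $N$.

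Let $y_N\in\HFh(M_N,\mathfrak t)$ correspond to the class found above. The component of $\rho_N(y_N)$ in Alexander grading zero is $\xi$. For $k\neq0$ and large $N$ there is no torsion in grading $kN$, so the component there is determined by its value at $U=1$. This value is nonzero exactly when $k=-1$. Therefore
\[
\rho_N(y_N)=\xi+U^N\xi=(1+U)^N\xi.
\]

We now lower the surgery coefficient one step at a time. Let $m$ be a $(-1)$-framed meridian of $K$, lying outside the surgery torus. Surgery on $m$ takes $(M_{j-1},c_{j-1},O)$ to $(M_j,c_j,O)$. Choosing the identifications with $(S^3,K)$ compatibly with these blow-downs, we get from (H1) and Lemma~\ref{lem:blowup} that
\[
\rho_jF_m=(1+U)\rho_{j-1}.
\]
The surgery exact triangle (\cite[Section 9]{OSprop}, \cite[Section 3]{OSabs}) contains the exact sequence
\[
\HFh(M_{j-1})\xrightarrow{\ F_m\ }\HFh(M_j)\xrightarrow{\ \rho_j|_{U=1}\ }\HFh(S^3).
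\]
Suppose that $\rho_j(y_j)=(1+U)^j\xi$ with $j\geq1$. This vanishes at $U=1$, so $y_j=F_m(y_{j-1})$ for some $y_{j-1}$. Multiplication by $1+U$ is injective on the graded module $HFK^-(K)$, so $\rho_{j-1}(y_{j-1})=(1+U)^{j-1}\xi$. By induction we reach $\rho_0(y_0)=\xi$, and we take $y$ to be the component of $y_0$ in $\s_0$.
\end{proof}

From now on $p=2n+1\geq3$, and $T$ is the positive torus knot $T_{p,p-1}$. The group $\HFKh(T)$ has one generator for each term of the Alexander polynomial~\cite{OSlens}. Before symmetrizing, the exponents of these terms are $k(p-1)$ for $0\leq k\leq p-2$ and $kp+1$ for $0\leq k\leq p-3$. The middle three are $2n^2-2n$, $2n^2-n$, and $2n^2$. Hence
\begin{equation}\label{eq:T}
\dim\HFKh(T)=2p-3,\qquad H(T)\cong\F,\qquad\HFKh(T,s)=0\ \text{ for }0<|s|<n.
\end{equation}
Let $t$ be the generator of $H(T)$. Necessarily $\iota t=t$.

\begin{lem}\label{lem:torus}
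Regard $T$ as a closed $p$-braid, and let $c$ be its axis with framing $+1$, so that surgery on $c$ turns $T$ into the unknot $T_{p,-1}$. Then $F_c(t)\neq0$.
\end{lem}
\begin{proof}
Let $\Sigma=\mathbb R^2/\Z^2$, with coordinates $(u,v)$, be the boundary of a solid torus with longitude $\lambda=(1,0)$ and meridian $\mu=(0,1)$. In the boundary orientation, $\mu\cdot\lambda=1$. Put $r=n/p$, so that $0<r<\frac12$. Let $f$ be the continuous function of period $1$ that equals $-pv$ on $[-r,r]$ and is linear on $[r,1-r]$; it is an odd function. Consider the simple closed curves
\[
\alpha=\{u=f(v)\},\qquad\beta=\{u+v=0\},\qquad\gamma=\{v=\delta\},\qquad\kappa=\{u+pv=\tfrac12\},
\]
where $\delta>0$ is small; see Figure~\ref{fig:torus}. They represent $\mu$, $\lambda-\mu$, $\lambda$, and $p\lambda-\mu=p(\lambda-\mu)+(p-1)\mu$, respectively.

Let $w$ and $z$ be the points of $\kappa$ with $v=\pm r$. They cut $\kappa$ into two arcs. The first arc, $|v|\leq r$, misses $\alpha$. The second, $r\leq v\leq1-r$, misses $\gamma$. It also misses $\beta$, because along it $u+v=\frac12-2nv$ stays within $r$ of $\frac12-n$. Hence $(\Sigma,\alpha,\beta,w,z)$ represents $T$, the diagram $(\Sigma,\alpha,\gamma,w,z)$ represents $T_{p,-1}$, and the triple describes the surgery on $c$, which is the core of the $\beta$-solid torus.

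Over one period, $f(v)+v$ decreases from $n-r$ to $r-n$ and then increases to $n-r+1$. So $\alpha\cap\beta$ has $(2n-1)+2n=2p-3$ points, and by \eqref{eq:T} the differential on $\widehat{CFK}$ vanishes. The involution $(u,v)\mapsto(-u,-v)$ preserves $\alpha$ and $\beta$ and exchanges $w$ and $z$. It therefore negates the relative Alexander grading, and hence the absolute one, which is symmetric about zero. The origin is a fixed point, so it represents $t$.

The curve $\gamma$ meets each of $\alpha$ and $\beta$ once. These two points and the origin are the vertices of a small embedded triangle that misses $w$ and $z$. Its sides lie on $\alpha,\beta,\gamma$ in clockwise order for the orientation of $\Sigma$, so it has a unique holomorphic representative.\footnote{As a check on the orientation, replace $\alpha$ by a straight meridian. This reverses the cyclic order of the three slopes, and then no triangle contributes, as expected for a cobordism with $b_2^+=1$.} Any other class with these vertices and $n_w=n_z=0$ differs from it by a periodic domain with $n_w=n_z=0$. The boundary of such a domain is $k(\alpha+\beta-\gamma)$ for some $k$. The second arc of $\kappa$ meets this boundary algebraically $\pm kp$ times, so $k=0$ and the domain is zero. Thus $F_c(t)$ is the generator $\alpha\cap\gamma$.
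\end{proof}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[x=2.3cm,y=2.9cm]
\fill[gray!45] (0,0)--(-0.17,0.17)--(-0.51,0.17)--cycle;
\draw[red,thick] (-1,-0.667)--(1,-0.333)--(-1,0.333)--(1,0.667) node[right]{$\alpha$};
\draw[blue,thick] (-0.76,0.76)--(0.76,-0.76) node[right]{$\beta$};
\draw[green!50!black,thick] (-1.7,0.17)--(1.7,0.17) node[right]{$\gamma$};
\foreach \a in {-1.5,-0.5,0.5,1.5}{
  \foreach \b in {0.333,-0.667}{\fill (\a,\b) circle (1.6pt);}
  \foreach \b in {-0.333,0.667}{\draw[fill=white] (\a,\b) circle (1.6pt);}}
\node[below left] at (0,0) {$t$};
\end{tikzpicture}
\caption{One lift of each of $\alpha,\beta,\gamma$ to the $(u,v)$-plane for $p=3$, with the lifts of $w$ (solid) and $z$ (hollow). The orientation of $\Sigma$ is opposite to that of the page.}
\label{fig:torus}
\end{figure}

\section{Iterated $(\text{odd},1)$-cables}\label{sec:cables}
Let $R=S^1\times D^2$, and let $R'\subset R$ be a smaller concentric solid torus. Inside $R'$ we consider two knots, one at a time: the core $\nu$ and the $(p,-1)$-cable $P$ of the core. Let $L\subset\partial R'$ be a curve in the class $\lambda-\mu$, framed by $\partial R'$, and let $L^*\subset R(L)$ be the dual framed knot, surgery on which gives back $R$.

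Surgery on a curve in a surface, with the surface framing, compresses the surface on both sides; compare \cite[Section 7]{Gor}. So in $R(L)$ the union of $R'$ with a $2$-handle along $L$ is a ball. In this ball $\nu$ is unknotted. Since $p\lambda-\mu=p(\lambda-\mu)+(p-1)\mu$, the knot $P$ is a copy of $T$. We fix, once and for all, a diffeomorphism $(R(L),\nu)\#(S^3,T)\cong(R(L),P)$ that matches the basepoints and is the identity on the boundary.

Now let $R$ be embedded in a $3$-manifold $Y$ as the $0$-framed neighborhood of a nullhomologous knot. Define
\[
G\colon\HFKh(Y,\nu)\xrightarrow{\ F_L\ }\HFKh(Y(L),\nu)\xrightarrow{\ y\mapsto y\otimes t\ }\HFKh(Y(L),P)\xrightarrow{\ F_{L^*}\ }\HFKh(Y,P).
\]
All three steps take place inside $R$. So by (H1),
\begin{equation}\label{eq:commute}
GF_c=F_cG\qquad\text{for framed knots }c\subset Y\smallsetminus R,
\end{equation}
whenever both sides are defined.

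\begin{lem}\label{lem:G}
For $K\subset S^3$, the map $G\colon\HFKh(K)\to\HFKh(K_{p,-1})$ satisfies $G\omega=\omega G$ and $\omega^2G=0$. If $K$ is the unknot, then $G\colon\F\to\F$ is an isomorphism.
\end{lem}
\begin{proof}
Here $Y(L)=S^3_{-1}(K)$ is a homology sphere, so $F_L$ and $F_{L^*}$ commute with $\iota$ by (H2). Since $\nu$ is unknotted in $Y(L)$, the group $\HFKh(Y(L),\nu)$ lies in a single Alexander grading, and $\Phi$ vanishes on it. By (I1) and (I2), each of its elements $y$ satisfies $\omega^2y=0$ and $\iota(y\otimes t)=\iota y\otimes t$. This proves the first claim.

If $K$ is the unknot, then $L$ is isotopic outside $R'$ to the core of the complementary solid torus, with framing $-1$. This core is both a meridian of $\nu$ and the braid axis of $P$. So $F_L(1)=1$ by Lemma~\ref{lem:blowup}. Also $L^*$ is the $(+1)$-framed axis of $T$, so $F_{L^*}(t)\neq0$ by Lemma~\ref{lem:torus}.
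\end{proof}

\begin{lem}\label{lem:X}
If $x$ and $\iota x$ both lie in $X(K)$, then $Gx\in X(K_{p,-1})$.
\end{lem}
\begin{proof}
Embed $R$ in $M_0$ as a thin $0$-framed neighborhood of the meridian $O$ of $c=c_0$. Surgery on $c$ turns $R$ into the $0$-framed neighborhood of $K$. In $M_0$, on the other hand, $R$ is standardly embedded in a ball $B$, so $\nu$ and $P$ are both unknots. Let $c'$ be a framed knot that is isotopic to $c$ in $M_0$ and disjoint from $B$. Surgery on $c'$ turns $R$ into the $0$-framed neighborhood of the unknot in $S^3$.

Let $Q$ be $\nu$ or $P$. For $y\in\HFKh(M_0,Q,\s_0)$, let $y^-\in HFK^-(M_0,Q)$ be its lift of Alexander grading zero. By (H3), the classes $F_c(y^-)$ and $F_{c'}(y^-)$ have Alexander grading zero. They have the same value at $U=1$, since that specialization forgets $Q$. The second class lies in $HFK^-(O)=\F[U]$, so it is a constant. Therefore
\begin{equation}\label{eq:test}
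F_c(y^-)\text{ is nontorsion}\iff F_{c'}(y)\neq0.
\end{equation}

By Lemma~\ref{lem:lift} and \eqref{eq:test}, there is $y\in\HFKh(M_0,\nu,\s_0)$ with $F_c(y)=x$ and $F_{c'}(y)\neq0$. The class $Gy$ again lies in $\s_0$, because the cobordisms that define $G$ are products outside $B$. By \eqref{eq:commute} and Lemma~\ref{lem:G},
\[
F_{c'}(Gy)=GF_{c'}(y)\neq0.
\]
By \eqref{eq:test}, the class $F_c((Gy)^-)$ is nontorsion. Its reduction is $F_c(Gy)=GF_c(y)=Gx$.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $x=\omega a\in X(K)$ with $a\in H(K)$. By Lemmas~\ref{lem:E} and~\ref{lem:X}, $Gx\in X(K_{p,-1})$. By Lemma~\ref{lem:G}, $Gx=\omega Ga$ and $\omega Gx=\omega^2Ga=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homomorphism is given by Proposition~\ref{prop:A}. Suppose that $\A(K)=1$. Then $K$ and $-K$ both have type $E$. Applying Theorem~\ref{thm:step} $m$ times, we see that
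\[
(-K)_{2n_1+1,-1;\ldots;2n_m+1,-1}=-\left(K_{2n_1+1,1;\ldots;2n_m+1,1}\right)
\]
has both types. It has infinite order by Corollary~\ref{cor:infinite}. Finally, if $p\geq3$ is odd, then $K_{-p,1}$ is the reverse of $K_{p,-1}$, which has infinite order for the same reason.
\end{proof}

\section{Linear independence}\label{sec:indep}
The gap in \eqref{eq:T} gives a quantitative form of Theorem~\ref{thm:step}. Call a class in $\HFKh(J)$ \emph{$n$-closed} if it is the reduction of a chain in $CFK^-(J)$ whose boundary is divisible by $U^n$. Say that $J$ has \emph{type $E_n$} if $\omega a\in X(J)$ for some $n$-closed $a$. As before, we may take $a\in H(J)$, and the condition is a concordance invariant.

\begin{lem}\label{lem:lower}
If $K$ has type $E$, then $k(K_{2n+1,-1})$ has type $E_n$ for all $k,n\geq1$.
\end{lem}
\begin{proof}
Let $\omega a\in X(K)$. By \eqref{eq:T}, $t$ is $n$-closed. The class $F_L(a)$ lifts to a cycle, since $\nu$ is unknotted in $S^3(L)$. The remaining steps of $G$ are reductions of $\F[U]$-linear chain maps, so $Ga$ is $n$-closed. The proof of Theorem~\ref{thm:step} now gives the case $k=1$. Since $K_{2n+1,-1}$ also has type $O$, the general case follows from the identity $\omega(x\otimes y)=x\otimes\omega y$ in the proof of Lemma~\ref{lem:sum}.
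\end{proof}

We use three facts about Hom's invariant $\varepsilon$ \cite[Theorem 2 and Section 3]{Hom}. The knots with $\varepsilon=0$ form a subgroup of $\Conc$ containing $\Conc_T$. This subgroup is closed under $(p,\pm1)$-cabling. If $\varepsilon(J)=0$, then there is a grading-preserving chain map $\phi\colon CFK(J)/UV\to\F[U,V]/UV$ that becomes a quasi-isomorphism when either variable is inverted.

\begin{lem}\label{lem:upper}
If $\varepsilon(J)=0$ and $U^{n-1}$ annihilates the torsion in $HFK^-(J)$, then $J$ does not have type $E_n$.
\end{lem}
\begin{proof}
In a basis as in \eqref{eq:basis} we have $n_i<n$ for all $i$. So any $n$-closed $a\in H(J)$ is the reduction of a class $\eta\in HFK^-(J)$ of Alexander grading zero. The reduction $\widehat\phi$ of $\phi$ sends $a$ to $1$ if $\eta$ is nontorsion, and to $0$ otherwise. The same holds for $\widehat\phi\iota$, because $\phi\iota$ followed by the exchange of $U$ and $V$ has the same properties as $\phi$. Hence $\widehat\phi(\omega a)=0$, whereas $\widehat\phi=1$ on $X(J)$.
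\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Put $J_n=(-K)_{2n+1,-1}=-(K_{2n+1,1})$. Choose $n_1<n_2<\cdots$ so that $U^{n_{j+1}-1}$ annihilates the torsion in $HFK^-(J_{n_j})$. A nontrivial relation among the $J_{n_j}$ would make some $kJ_{n_j}$ with $k\geq1$ concordant to a linear combination $J$ of $J_{n_1},\ldots,J_{n_{j-1}}$. Then $J$ has type $E_{n_j}$ by Lemma~\ref{lem:lower}. But $\varepsilon(J)=0$, and by the K\"unneth formula and duality $U^{n_j-1}$ annihilates the torsion in $HFK^-(J)$. This contradicts Lemma~\ref{lem:upper}.
\end{proof}

\end{document}
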